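\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Symmetry breaking over convex annuli]{Failure of monotonicity and symmetry breaking for the first eigenvalue over convex annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P15, 49Q10; Secondary 35R11, 35P30, 81Q20}
\keywords{placement of an obstacle, convex annuli, symmetry breaking, fractional $p$-Laplace operator, Agmon distance, thin domains}

\begin{document}

\begin{abstract}
The first Dirichlet eigenvalue of the region between two balls is largest when the balls are concentric, and it decreases as the inner ball moves outwards. We prove that both properties fail for centrally symmetric convex bodies. In every dimension $d\ge3$, there are two such bodies, smooth and uniformly convex, whose concentric position does not maximize the first eigenvalue of the Laplace operator. In particular, the optimal position of a convex obstacle in a convex domain need not be unique. For $d\ge4$ the bodies can be two balls of one norm, with any given ratio of radii. Moreover, after an affine normalization, the eigenvalue can approximate any even continuous function of the displacement along a line. The latter result also holds for the fractional $p$-Laplace operator $(-\Delta_p)^s$ when $p\ge2$, $d\geq 4$ and $d+sp>5$.
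\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded open set, $s\in(0,1)$ and $p\in(1,\infty)$. The first eigenvalue of $(-\Delta_p)^s$ in $\Omega$ is
\[
\lambda^s_p(\Omega):=\inf\big\{[u]^p_{s,p}: u\in C_c^\infty(\Omega),\ \|u\|_p=1\big\},\qquad
[u]^p_{s,p}:=\int_{\R^d}\int_{\R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\dd y\dd x .
\]
With $[u]_{1,2}:=\|\nabla u\|_2$, the same formula defines the first Dirichlet eigenvalue $\lambda(\Omega)=\lambda^1_2(\Omega)$ of the Laplace operator. Our results concern the range
\begin{equation}\label{range}
(s,p)=(1,2)\qquad\text{or}\qquad s\in(0,1),\ p\in[2,\infty).
\end{equation}
By a \emph{smooth symmetric body} we mean a bounded open convex set $B=-B$ whose boundary is $C^\infty$ and has positive curvature. Such a set is the unit ball of a norm. For $\theta\in(0,1)$, we study the eccentric annuli of this norm:
\[
A_h:=B\setminus(\theta\overline B+h),\qquad h\in(1-\theta)\overline B .
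\]

When $B$ is a Euclidean ball, the dependence of the eigenvalue on $h$ is well understood. Hersch~\cite{Hersch} showed in the plane that $\lambda(A_h)$ is maximal at $h=0$. Harrell-Kr\"oger-Kurata~\cite{HKK} and Kesavan~\cite{Kesavan} proved in all dimensions that it strictly decreases with $|h|$. This was extended to the $p$-Laplace operator by Anoop-Bobkov-Sasi~\cite{ABS}, and to the fractional Laplace operator by Djitte-Fall-Weth~\cite{DFW}. Ashok Kumar-Biswas~\cite{AB}, following the polarization approach of Anoop-Ashok Kumar~\cite{AA}, obtained it for all $s$ and $p$. They also treated pairs of sets that are Steiner symmetric about a hyperplane orthogonal to the displacement. All these monotonicity proofs rely on reflections in hyperplanes.

These results belong to the general problem of placing an obstacle $K$ in a domain $\Omega$ so as to optimize $\lambda(\Omega\setminus(\overline K+h))$; see~\cite{HKK} and~\cite[Section~3.5]{Henrot}. Without reflections, much less is known. Georgiev-Mukherjee~\cite{GM} located the optimal translates relative to the maximum points of the first eigenfunction $\phi$ of $\Omega$. For a small obstacle, the increase of the eigenvalue is proportional to $\phi(h)^2$ at the leading order~\cite{Flucher}, and $\phi$ is log-concave if $\Omega$ is convex~\cite{BL}. This suggests that convexity might replace reflection symmetry. One would then expect a convex obstacle in a convex domain to have a unique optimal position. For centrally symmetric sets this would be the concentric position, and the eigenvalue would decrease along every ray from it.

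We show that these expectations are false, even for the Laplace operator. In fact, apart from the identity $\lambda^s_p(A_h)=\lambda^s_p(A_{-h})$, the shape of the eigenvalue curve along a line through the origin is essentially arbitrary. We collect our results in one theorem.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item \textbf{Arbitrary profiles over convex annuli:} Let $s,p$ satisfy \eqref{range}, $d\ge4$ and $d+sp>5$. Let $\theta\in(0,1)$, $\delta>0$, and let $f:\R\to\R$ be even and continuous. Then there exist a smooth symmetric body $B\subset\R^d$, a unit vector $e\in(1-\theta)B$, and constants $\alpha>0$, $\beta\in\R$ such that
\begin{align}
\alpha\lambda^s_p(A_{te})-\beta&>f(t)-\delta &&\text{for all } t\in[-1,1],\label{main-low}\\
\alpha\lambda^s_p(A_h)-\beta&<f(h\cdot e)+\delta &&\text{for all } h\in(1-\theta)\overline B.\label{main-up}
\end{align}
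\item \textbf{Symmetry breaking:} For every $d\ge3$, there exist smooth symmetric bodies $K\subset\subset\Omega\subset\R^d$ and $h\in\R^d$ with $K+h\subset\subset\Omega$ such that
\[
\lambda\big(\Omega\setminus(\overline K+h)\big)>\lambda\big(\Omega\setminus\overline K\big).
\]
In particular, the translate of $K$ that maximizes the first eigenvalue is not unique.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) The first part covers the Laplace operator for $d\ge4$, and all $s\in(0,1)$, $p\ge2$ for $d\ge5$. The two inequalities give $|\alpha\lambda^s_p(A_{te})-\beta-f(t)|<\delta$ on $[-1,1]$. Since \eqref{main-up} controls every admissible position, we also get convex annuli with arbitrarily many locally optimal positions; see the end of Section~\ref{S3}.\\
(ii) Steiner symmetry in~\cite[Theorem~3.4]{AB} cannot be replaced by central symmetry, even for homothetic, smooth, uniformly convex sets.\\
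(iii) The bodies we construct are very thin, and $\alpha$ is very large. The theorem describes the shape of the eigenvalue curve, and gives no lower bound for its relative oscillation.
\end{remark}

The construction is based on tunnelling. Consider a Schr\"odinger operator $-\hbar^2\Delta+V$ outside a planar obstacle. A small bump on the obstacle, far from the potential well, raises the first eigenvalue by about $e^{-2S/\hbar}$, where $S$ is the Agmon distance from the well to the bump. This principle is classical~\cite{Agmon,Simon}. Our key observation is that $S$ can have a second local minimum on the boundary of the obstacle, although both $V$ and the obstacle are convex. The shortest path goes around an overhanging part of the obstacle, drops into a valley of $V$, and returns to the obstacle along the valley. A bump growing at that place advances towards the incoming path, so the eigenvalue is not concave in its height. Concave terms, on the other hand, can be added freely without losing the convexity of the obstacle. Balancing the two effects produces any profile. We then turn the height of the bump into a third coordinate, and encode $V$ in the thickness of a thin convex body.

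Section~\ref{S2} contains the planar construction and a limit theorem for thin domains. In Section~\ref{S3}, we prove Theorem~\ref{main} and discuss some consequences. The letter $C$ denotes positive constants that may change from line to line.

\section{A planar model and thin domains}\label{S2}

For $\hbar>0$, an open set $O\subset\R^n$, and a continuous function $V$ bounded below on $O$, we write
\[
E(O,V):=\inf\Big\{\int_O\big(\hbar^2|\nabla g|^2+Vg^2\big): g\in C_c^\infty(O),\ \|g\|_2=1\Big\}.
\]

\subsection{A convex obstacle in a convex potential}
We fix
\[
\kappa=10^{-5},\qquad c=\frac{\kappa}{25},\qquad V_0(x,y)=cx+y^2,\qquad k_0(y)=-25\,(e^{y-1}-y).
\]
The function $k_0$ is concave, its maximum is $k_0(1)=0$, and $k_0>-25$ on $[-\frac12,1]$. The function
\[
V_0(k_0(y),y)+\kappa=y^2+\kappa(1+y-e^{y-1})
\]
is positive for $y\le1$ and tends to $-\infty$ as $y\to\infty$. Let $Y>1$ be its smallest zero. For $k\in C^1([-Y,Y])$, we set
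\[
D_k:=\{(x,y):|y|<Y,\ x>k(y)\},\qquad \Lambda(k):=E(D_k,V_0).
\]
In the variables $\xi=x-k(y)$ and $y$, the quadratic form becomes
\begin{equation}\label{form}
Q_k(v)=\int_0^\infty\!\!\int_{-Y}^Y\Big(\hbar^2v_\xi^2+\hbar^2(v_y-k'v_\xi)^2+(c\xi+ck+y^2)v^2\Big)\dd y\dd\xi .
\end{equation}
These forms have a common domain and depend polynomially on $k$. The associated operators have compact resolvent, and the first eigenvalue is simple. Hence $\Lambda$ is a smooth function of $k$; see~\cite[Chapter~VII]{Kato}. Clearly,
\begin{equation}\label{shift}
\Lambda(k+t)=\Lambda(k)+ct\quad\text{for } t\in\R.
\end{equation}
Test functions supported near a minimum point of $V_0$ show that the normalized first eigenfunction $u$ satisfies
\begin{equation}\label{kinetic}
\hbar^2\int_{D_k}|\nabla u|^2\le\Lambda(k)-\min_{\overline{D_k}}V_0\longrightarrow0\quad\text{as }\hbar\to0,
\end{equation}
uniformly for $k$ in bounded subsets of $C^1([-Y,Y])$.

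Fix a smooth function $\zeta:\R\to[0,1]$ that is positive exactly on $(-\frac12,\frac12)$, and let $M=\|\zeta'\|_\infty^2$. We define
\[
k_a(y):=k_0(y)+(a-Ma^2)\zeta(y)^2,\qquad 0\le a\le a_1,
\]
where $a_1\in(0,\frac1{2M}]$ is so small that $k_a''\le-4$ on $[-\frac12,\frac12]$. On this interval,
\[
(\partial_a\partial_yk_a)^2\le4M\zeta^2\le(\partial_a^2k_a)(\partial_y^2k_a).
\]
Therefore $k_a(y)$ is jointly concave on $\{(y,a)\in\R\times[0,a_1]\}$.

\begin{proposition}\label{P-convex}
Let $R>0$ and $F(a,b):=\Lambda(k_a(\cdot-b))$. There exist $\hbar>0$ and $a_*\in(0,a_1)$ such that
\[
F_{bb}<0\ \text{ on }[0,a_1]\times[-R,R],\qquad\text{and}\qquad F_{aa}(a_*,0)>0.
\]
\end{proposition}

\begin{proof}
Fix $(a,b)$, and let $v$ be the corresponding normalized minimizer of \eqref{form}. The function $b'\mapsto Q_{k_a(\cdot-b')}(v)$ touches $F(a,\cdot)$ from above at $b$. Thus
\[
F_{bb}(a,b)\le c\int k_a''(y-b)v^2+C\hbar^2\int|\nabla v|^2 .
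\]
By \eqref{kinetic}, the first assertion holds for all small $\hbar$. It remains to find arbitrarily small $\hbar$ for which $F(\cdot,0)$ is not concave on $[0,a_1]$.

\smallskip\noindent\textbf{Step 1.} We first study the Agmon distance. Let $D=D_{k_0}$ and $U=V_0+\kappa$. By the choice of $Y$, we have $U>0$ on $\overline D$, except at the corner $A=(k_0(Y),Y)$, where $U=0$. We call $\int\sqrt U\dd\ell$ the \emph{cost} of a path, where $\ell$ is the arc length. Let $S(X)$ be the infimum of the costs of Lipschitz paths in $\overline D$ from $A$ to $X$. Then $S$ is locally Lipschitz on $\overline D$ and $|\nabla S|^2\le U$ a.e. Consider
\[
\Gamma=\{(k_0(y),y):|y|\le\tfrac12\},\qquad P=(0,1),\qquad Z_0=(k_0(0),0),\qquad Z_\pm=(k_0(\pm\tfrac12),\pm\tfrac12).
\]
We claim that
\begin{equation}\label{agmon}
S(Z_0)<S(P)+\tfrac9{16}\le S(Z_\pm).
\end{equation}
For $x\le0$ we have $U\le y^2+\kappa$. Hence the polygonal path from $P$ through $(0,0)$ to $Z_0$ costs at most $\frac12+11\sqrt\kappa<\frac9{16}$. This gives the first inequality.

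For the second, observe that the map $(x,y)\mapsto(\min\{x,0\},y)$ sends $\overline D$ to itself, fixes $A$ and $Z_\pm$, and does not increase costs. It sends $\overline D\cap\{y=1\}$ to $P$. We may therefore consider only paths that pass through $P$ and afterwards stay in $\{y\le1\}$. We estimate the part after $P$, using that $U\ge y^2$ on $\overline D\cap\{-\frac12\le y\le1\}$.
\begin{itemize}
\item If this part reaches $y=-\frac12$, it costs at least $\int_{-1/2}^1|y|\dd y=\frac58$. This covers $Z_-$.
\item If it reaches $y=\frac14$, stays in $\{y>-\frac12\}$, and ends at $Z_+$, it costs at least $\int_{1/4}^1y\dd y+\int_{1/4}^{1/2}y\dd y=\frac9{16}$.
\item If it stays in $\{y>\frac14\}$ and ends at $Z_+$, it costs at least $\frac14|k_0(\frac12)|>\frac58$.
\end{itemize}
This proves \eqref{agmon}.

Consequently, $S_*:=\min_\Gamma S>0$ is attained at a point $Z\neq Z_\pm$. A small closed disc around $Z$ lies in $\{x<k_{a_1}(y)\}$. Every path from $A$ to $Z$ spends a fixed positive cost inside this disc. Hence $S<S_*$ at some point of the disc. By continuity, there are $\gamma>0$ and a point $Z'$ such that
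\begin{equation}\label{Zprime}
Z'\in D\setminus\overline{D_{k_{a_1}}},\qquad S(Z')<S_*-3\gamma .
\end{equation}

\smallskip\noindent\textbf{Step 2.} We bound the effect of a low bump from above. Choose $a_0\in(0,a_1)$ such that $S\ge S_*-\gamma$ on $N=\{X\in D:\operatorname{dist}(X,\Gamma)\le2a_0\}$. Let $u$ be the normalized first eigenfunction for $E_\hbar:=E(D,U)$, and note that $E_\hbar\to0$. For $\eta\in(0,1)$, let $\Phi=(1-\eta)\min\{S,S_*\}$. Testing the equation with $e^{2\Phi/\hbar}u$, we get
\[
\int_De^{2\Phi/\hbar}\big(U-E_\hbar-|\nabla\Phi|^2\big)u^2=-\hbar^2\int_D|\nabla(e^{\Phi/\hbar}u)|^2\le0 .
\]
Here $U-|\nabla\Phi|^2\ge\eta U$, and $U$ has a positive lower bound on $\{S\ge\eta\}$. Thus $\int_De^{2\Phi/\hbar}u^2\le C_\eta e^{2\eta/\hbar}$ for small $\hbar$. Taking $\eta$ small, we obtain $\int_Nu^2\le Ce^{-2(S_*-2\gamma)/\hbar}$.

Let $\chi$ be a Lipschitz cut-off function that vanishes within distance $a_0$ of $\Gamma$ and equals $1$ on $D\setminus N$. Then $\chi u$ is admissible for $D_{k_{a_0}}$, and therefore
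\begin{equation}\label{small}
F(a_0,0)-F(0,0)\le\frac{\hbar^2\int_D|\nabla\chi|^2u^2}{\int_D\chi^2u^2}\le Ce^{-2(S_*-2\gamma)/\hbar}.
\end{equation}

\smallskip\noindent\textbf{Step 3.} We bound the effect of the full bump from below. By \eqref{Zprime}, we can choose a path from $A$ to $Z'$ and a function $0\le\rho\in C_c^\infty(D\setminus\overline{D_{k_{a_1}}})$ with $\rho(Z')>0$, such that $\int\sqrt{U+\rho}\dd\ell<S_*-3\gamma$ along the path. Let $\tilde u>0$ be the normalized first eigenfunction for $\tilde E_\hbar:=E(D,U+\rho)$. Since $\rho=0$ on $D_{k_{a_1}}$,
\begin{equation}\label{soft}
F(a_1,0)-F(0,0)\ge\tilde E_\hbar-E_\hbar\ge\int_D\rho\,\tilde u^2 .
\end{equation}

As $\tilde E_\hbar\to0$, the mass of $\tilde u^2$ concentrates at $A$. The set $D$ is bi-Lipschitz equivalent to a half-strip. So, by Hardy's inequality, the mass within distance $\hbar$ of $\partial D$ is at most $C\hbar^2\int|\nabla\tilde u|^2\to0$. Hence there are points $A_\hbar\to A$ with $\operatorname{dist}(A_\hbar,\partial D)\ge\hbar$ and $\tilde u(A_\hbar)\ge1$.

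The function $w_\hbar=-\hbar\log\tilde u$ satisfies
\begin{equation}\label{eikonal}
|\nabla w_\hbar|^2-\hbar\Delta w_\hbar=U+\rho-\tilde E_\hbar .
\end{equation}
The Harnack inequality and the gradient estimate on discs of radius $\hbar$ give $|\nabla w_\hbar|\le C$ on bounded parts of $\{\operatorname{dist}(\cdot,\partial D)\ge\hbar\}$. Fix a vector $\mathbf v$ pointing strictly into the corner at $A$. For $t$ in a fixed interval $[0,t_0]$, the point $A_\hbar+t\mathbf v$ stays at distance at least $\hbar$ from $\partial D$. Thus $w_\hbar(A_\hbar+t\mathbf v)\le Ct$. Also, $w_\hbar$ is locally bounded below, since $\|\tilde u\|_2=1$.

It follows that, along a sequence $\hbar\to0$, $w_\hbar$ converges locally uniformly in $D$ to a function $w_0$. By \eqref{eikonal} and weak lower semicontinuity, $|\nabla w_0|^2\le U+\rho$ a.e. So $w_0$ extends continuously to $\overline D$, and $w_0(A)\le0$. Approximating the chosen path by paths in $D$, we get $w_0(Z')<S_*-3\gamma$. Now \eqref{soft} yields, along the sequence,
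\[
F(a_1,0)-F(0,0)\ge C^{-1}e^{-2(S_*-3\gamma)/\hbar}.
\]
Together with \eqref{small}, this gives $F(a_1,0)-F(0,0)>\frac{a_1}{a_0}\big(F(a_0,0)-F(0,0)\big)$ for small $\hbar$ in the sequence. Hence $F(\cdot,0)$ is not concave.
\end{proof}

Next, we use this one convex direction to produce an arbitrary profile.

\begin{proposition}\label{P-profile}
Let $R,\delta>0$, and let $f\in C^\infty(\R)$ be even. There exist $\hbar,\gamma>0$, $\Lambda_0\in\R$, and a smooth concave function $k$ on $\R\times[-R,R]$ such that $\Lambda(b,z):=\Lambda(k(\cdot-b,z))$ satisfies, for all $|b|,|z|\le R$,
\begin{align}
\Lambda(0,z)&>\Lambda_0+\gamma(f(z)-\delta),\label{prof-low}\\
\tfrac12\big(\Lambda(b,z)+\Lambda(-b,-z)\big)&<\Lambda_0+\gamma(f(z)+\delta).\label{prof-up}
\end{align}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P-convex} with $R+1$, and let $\sigma=-F_{ab}/F_{bb}$ at $(a_*,0)$. As $t\to0$,
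\[
F(a_*+t,\sigma t)=\Lambda_0+\Lambda_1t+\Lambda_2t^2+O(t^3),\qquad F_b(a_*+t,\sigma t)=\Lambda_3+O(t^2),
\]
where $2\Lambda_2=F_{aa}-F_{ab}^2/F_{bb}>0$. Choose $\gamma_0>0$ with $\gamma_0f''\le2\Lambda_2$ on $[-R,R]$. For small $\eta>0$, set $\gamma=\gamma_0\eta^2$ and
\[
k(y,z)=k_{a_*+\eta z}(y-\sigma\eta z)+\frac1c\big(\gamma f(z)-\Lambda_1\eta z-\Lambda_2\eta^2z^2\big).
\]
Both terms are concave in $(y,z)$. By \eqref{shift}, $\Lambda(0,z)=\Lambda_0+\gamma f(z)+O(\eta^3)$. Since $F_{bb}$ has a negative upper bound,
\[
\Lambda(b,z)\le\Lambda(0,z)+\Lambda_3b+C\eta^2|b|-C^{-1}b^2\le\Lambda(0,z)+\Lambda_3b+O(\eta^4).
\]
The term $\Lambda_3b$ cancels in \eqref{prof-up}. Both inequalities follow for small $\eta$.
\end{proof}

\subsection{The first eigenvalue of thin domains}
Write $\R^d=\R^n\times\R^m$ with points $(X,w)$, where $n,m\geq 1$. Let $G\subset\R^n$ be bounded and open, and let $V$ be bounded and Lipschitz on $\R^n$. Given $\tau,\mu,\alpha_0>0$, we set
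\[
H_\eps:=1-\eps^2\tau V,\qquad T_\eps(O):=\{(X,w):X\in O,\ |w|<\eps H_\eps(X)\},\qquad
\mathcal N_\eps(\Omega):=\alpha_0\,\frac{\eps^{sp}\lambda^s_p(\Omega)-\mu}{\eps^2}.
\]
The next proposition shows that, throughout the range \eqref{range}, the limit problem is linear and local. For the Laplace operator, reductions of this kind are well known~\cite{FS,BoF}. For the fractional Laplace operator, see~\cite{AFM} for the leading term, and~\cite{Chen} for the next term on thin planar domains. For $s<1$ we use the discrete Picone inequality, as in~\cite{FrS,BF}, and a compactness argument in the spirit of~\cite{BBM}.

\begin{proposition}\label{P-thin}
Let $s,p$ satisfy \eqref{range}, $m+sp>2$, and $\hbar>0$. There are $\tau,\mu,\alpha_0>0$, depending only on $n,m,s,p,\hbar$, such that the following hold along any sequence $\eps\to0$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $O\subset G$ is open, then $\limsup\mathcal N_\eps(T_\eps(O))\le E(O,V)$.
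\item Let $O\subset G$ be a Lipschitz open set, $\vartheta\in(0,1)$, and let $\Omega_\eps\subset T_\eps(G)$ be open. Suppose that, for each compact $Z\subset G\setminus\overline O$, the set $\Omega_\eps$ is disjoint from $Z\times\{|w|<\vartheta\eps\}$ for small $\eps$. Then $\liminf\mathcal N_\eps(\Omega_\eps)\ge E(O,V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega$ be the unit ball of $\R^m$. For any $\tau$, we prove the two bounds for $\eps^{-2}(\eps^{sp}\lambda^s_p-\mu)$ with the limit form
\begin{equation}\label{limitform}
\int\big(c_1|\nabla g|^2+sp\mu\tau Vg^2\big),
\end{equation}
where $c_1,\mu>0$ depend only on $n,m,s,p$. It then suffices to take $\tau=c_1/(sp\mu\hbar^2)$ and $\alpha_0=\hbar^2/c_1$.

First let $(s,p)=(1,2)$. We take $c_1=1$, and let $(\mu,\varphi)$ be the first Dirichlet eigenpair of $\omega$. The test functions $g(X)H_\eps^{-m/2}\varphi(w/(\eps H_\eps))$ with $g\in C_c^\infty(O)$ give (i). For (ii), let $u_\eps$ be the normalized first eigenfunction of $\Omega_\eps$, and let $g_\eps(X)=\|u_\eps(X,\cdot)\|_2$. The Poincar\'e inequality on each section gives
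\[
\lambda(\Omega_\eps)-\frac{\mu}{\eps^2}\ge\int\big(|\nabla g_\eps|^2+2\mu\tau Vg_\eps^2\big)+\frac1{C\eps^2}\int_Zg_\eps^2-o(1),
\]
because $\{\vartheta<|w|<1\}$ has a larger first eigenvalue than $\omega$. Rellich's theorem now gives (ii). From here on, let $s<1$.

\smallskip\noindent\textbf{Step 1.} We straighten the domain. For $\eta\in\R^n$ and $w,w'\in\R^m$, let
\[
\mathrm d\nu=\frac{\mathrm d\eta\dd w\dd w'}{(|\eta|^2+|w-w'|^2)^{(d+sp)/2}},\qquad
\nabla_\eps u=u(X+\eps\eta,w')-u(X,w),\qquad I_\eps(u)=\int|\nabla_\eps u|^p\dd X\dd\nu .
\]
By scaling,
\begin{equation}\label{marginal}
\int_{\R^n}(|\eta|^2+r^2)^{-(d+sp)/2}\dd\eta=Cr^{-m-sp}.
\end{equation}
Hence $\int|\varphi(w)-\varphi(w')|^p\dd\nu$ is a multiple of $[\varphi]^p_{s,p}$ in $\R^m$. Let $\mu$ be its minimum over $\varphi\in W^{s,p}_0(\omega)$ with $\|\varphi\|_p=1$, and let $\varphi\ge0$ be a minimizer. Then $\varphi$ is continuous on $\R^m$ and positive in $\omega$; see~\cite[Proposition~2.4]{AB} and~\cite[Theorem~A.1]{BF}.

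Given $\tilde u$ supported in $\overline{T_\eps(G)}$, put $u(X,w)=\tilde u(X,\eps H_\eps(X)w)$. Write $H=H_\eps(X)$ and $H'=H_\eps(X+\eps\eta)$. Then
\[
\mathcal R_\eps(u):=\eps^{sp}\frac{[\tilde u]^p_{s,p}}{\|\tilde u\|^p_p}=\frac{\int J_\eps|\nabla_\eps u|^p\dd X\dd\nu}{\int H^m|u|^p},\qquad
J_\eps=(HH')^m\Big(\frac{|\eta|^2+|w-w'|^2}{|\eta|^2+|Hw-H'w'|^2}\Big)^{\frac{d+sp}2}.
\]
Only points with $\min\{|w|,|w'|\}\le1$ contribute, and $|H-H'|\le C\eps^3|\eta|$. At these points, $\eps^{-2}(J_\eps-1)$ is therefore uniformly bounded and converges pointwise to
\[
\tau V(X)\Big((d+sp)\frac{|w-w'|^2}{|\eta|^2+|w-w'|^2}-2m\Big).
\]
Differentiating \eqref{marginal} in $r$, we see that the $\nu$-average of the bracket over $\eta$ equals $sp-m$.

Suppose that $\|u_\eps\|_p=1$, $u_\eps\to g(X)^{2/p}\varphi(w)$ in $L^p$, and $I_\eps(u_\eps)\to\mu$. Then $\nabla_\eps u_\eps$ converges to $g^{2/p}(\varphi(w')-\varphi(w))$ locally in measure, and the norms converge. So the convergence holds in $L^p(\mathrm dX\dd\nu)$. Taking the denominator into account, we obtain
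\begin{equation}\label{straight}
\mathcal R_\eps(u_\eps)=I_\eps(u_\eps)+\eps^2\Big(sp\mu\tau\int Vg^2+o(1)\Big).
\end{equation}

\smallskip\noindent\textbf{Step 2.} We subtract the leading term. For $a,b>0$ and $v,v'\ge0$, let
\[
\mathcal P(a,b;v,v')=|av-bv'|^p-|a-b|^{p-2}(a-b)(av^p-bv'^p).
\]
If $a>b$, we write $av=(a-b)\frac{av-bv'}{a-b}+bv'$. The strict convexity of $|\cdot|^p$ then gives $\mathcal P\ge0$, with equality only for $v=v'$. The case $a<b$ is symmetric, and the case $a=b$ is clear. Let
\[
W_0(a,b)=\frac{2(p-1)}p\,ab\,|a-b|^{p-2}\qquad(W_0=ab\ \text{ if } p=2).
\]
Where $W_0>0$ and $(v,v')\ne(0,0)$, a Taylor expansion at $v'=v$ shows that
\begin{equation}\label{W}
\mathcal P=W(a,b;v,v')\,(v^{p/2}-v'^{p/2})^2 .
\end{equation}
Here $W$ is continuous, positive, homogeneous of degree zero in $(v,v')$, and equal to $W_0$ when $v=v'$.

Let $u=v\varphi\ge0$. Assume that either $u$ is Lipschitz with compact support in $G\times\omega$, or $v=v(X)\in C_c^\infty(G)$. We test the equation of $\varphi$ with $\varphi^{1-p}\int u^p\dd X\in W_0^{s,p}(\omega)$. Integrating first in $X$, we get
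\begin{equation}\label{picone}
I_\eps(u)-\mu\|u\|_p^p=\int_{\{w,w'\in\omega\}}\mathcal P\big(\varphi(w),\varphi(w');v(X,w),v(X+\eps\eta,w')\big)\dd X\dd\nu .
\end{equation}
The contributions with $w\notin\omega$ or $w'\notin\omega$ cancel exactly. Further,
\begin{equation}\label{moment}
\int_{\{w,w'\in\omega\}}|\eta|^2\big(|\varphi(w)-\varphi(w')|+\min\{|\eta|,1\}\big)^{p-2}\dd\nu<\infty .
\end{equation}
Indeed, for $|\eta|\le1$ the integrand is at most $C(|\eta|^p+|\varphi(w)-\varphi(w')|^p)$. For $|\eta|\ge1$ it is at most $C|\eta|^2$, and $m+sp>2$. We can therefore define
\[
c_1:=\int_{\{w,w'\in\omega\}}W_0(\varphi(w),\varphi(w'))\,\eta_1^2\dd\nu\in(0,\infty).
\]

\smallskip\noindent\textbf{Step 3.} We prove (i). Take $0\le v\in C_c^\infty(O)$ with $\|v\|_p=1$, and let $u=v\varphi$, $g=v^{p/2}$. Both $\mathcal P$ and $\partial_{v'}\mathcal P$ vanish at $v'=v$. Hence, for bounded arguments,
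\[
\mathcal P\le C|v-v'|^2\big(|a-b|+|v-v'|\big)^{p-2}.
\]
By \eqref{W}--\eqref{moment} and dominated convergence, $\eps^{-2}(I_\eps(u)-\mu)\to c_1\int|\nabla g|^2$. By \eqref{straight}, $\eps^{-2}(\mathcal R_\eps(u)-\mu)$ tends to \eqref{limitform}. Multiples of such functions $g$ are dense among the non-negative functions of $H^1_0(O)$. To see this, for $0\le g_0\in C_c^\infty(O)$ take $v=\chi\,(g_0+t)^{2/p}$, with a cut-off function $\chi$ equal to $1$ on the support of $g_0$, and let $t\downarrow0$. This proves (i).

\smallskip\noindent\textbf{Step 4.} We prove the compactness needed for (ii). We may pass to a subsequence realizing the lower limit, and assume that this limit is not $+\infty$. Choose non-negative Lipschitz functions with compact support in $\Omega_\eps$ whose straightened versions satisfy $\|u_\eps\|_p=1$ and $\mathcal R_\eps(u_\eps)\le\eps^{sp}\lambda^s_p(\Omega_\eps)+\eps^3$. By Steps~1 and~2, $\mu\le I_\eps(u_\eps)\le\mu+C\eps^2$. Let $g_\eps=(u_\eps/\varphi)^{p/2}$ on $\R^n\times\omega$, and let
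\[
\mathcal U=\{(\eta,w,w'): w,w'\in\omega,\ w\neq w',\ W_0(\varphi(w),\varphi(w'))>0\}.
\]
By \eqref{W} and \eqref{picone},
\begin{equation}\label{bounded}
\eps^{-1}\nabla_\eps g_\eps\ \text{ is bounded in }L^2(\R^n\times\mathcal K)\ \text{ for every compact }\mathcal K\subset\mathcal U .
\end{equation}

Let $N\subset\omega$ be a closed ball centered at $0$. Choose a closed ball $N'\subset\omega$ on which $\varphi<\min_N\varphi$, and a mollifier $\varrho$ on $\R^n$. Put
\[
\bar g_\eps(X)=\frac1{|N'|}\int_{N'}\int_{\R^n}\varrho(\eta)\,g_\eps(X+\eps\eta,w')\dd\eta\dd w' .
\]
Since $\int\varrho=1$ and $\int\nabla\varrho=0$, \eqref{bounded} gives $\|g_\eps-\bar g_\eps\|_{L^2(\R^n\times N)}\le C\eps$ and $\|\nabla\bar g_\eps\|_2\le C$. By Rellich's theorem, there is $0\le g\in H^1(\R^n)$ such that, along a subsequence, $g_\eps\to g$ in $L^2(\R^n\times N)$ for every $N$.

The pairs with $w\in\omega$ and $w'\notin\omega$ show that $\int u_\eps^p(1-|w|)^{-sp}\le CI_\eps(u_\eps)$. Thus no mass escapes to $\partial\omega$. Hence $u_\eps\to g^{2/p}\varphi$ in $L^p$, and $\|g\|_2=1$. By the hypothesis on $\Omega_\eps$, we have $g=0$ a.e.\ outside $O$. Therefore $g\in H^1_0(O)$.

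\smallskip\noindent\textbf{Step 5.} We prove the lower bound. Let $\mathcal K\subset\mathcal U$ be compact and invariant under $\eta\mapsto-\eta$. Let $T$ be a weak limit of $\eps^{-1}\nabla_\eps g_\eps$ in $L^2(\R^n\times\mathcal K)$. Its odd part in $\eta$ is the limit of
\[
\frac{g_\eps(X+\eps\eta,w')-g_\eps(X-\eps\eta,w')}{2\eps},
\]
which is $\eta\cdot\nabla g$. The coefficients $W$ in \eqref{W} are bounded, and they converge to $W_0$ in measure on $\{g>0\}\times\mathcal K$. The weight $W_0\dd\nu$ is even in $\eta$. So \eqref{picone} and weak lower semicontinuity give
\[
\liminf\frac{I_\eps(u_\eps)-\mu}{\eps^2}\ge\int_{\{g>0\}\times\mathcal K}W_0\,T^2\dd X\dd\nu\ge\int_{\R^n\times\mathcal K}W_0\,(\eta\cdot\nabla g)^2\dd X\dd\nu .
\]
As $\mathcal K$ exhausts $\mathcal U$, the last integral tends to $c_1\int|\nabla g|^2$. Together with \eqref{straight}, this proves (ii).
\end{proof}

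\section{Proofs of the main results}\label{S3}

We begin by realizing the parameter $z$ of Proposition~\ref{P-profile} as a translation in $\R^3$. Let $e_3=(0,0,1)$.

\begin{proposition}\label{P-three}
Let $\theta\in(0,1)$, $\delta>0$, and let $f:\R\to\R$ be even and continuous. There exist a bounded open convex set $G=-G\subset\R^3$ with $e_3\in(1-\theta)G$, an even convex function $V$ on $\R^3$, and $\hbar,\gamma>0$, $E_0\in\R$ such that, with $K=\theta\overline G$,
\begin{align}
E\big(G\setminus(K+te_3),V\big)&>E_0+\gamma(f(t)-\delta)&&\text{for }|t|\le1,\label{three-low}\\
E\big(G\setminus(K+h),V\big)&<E_0+\gamma(f(h_3)+\delta)&&\text{for }h\in(1-\theta)\overline G.\label{three-up}
\end{align}
\end{proposition}

\begin{proof}
Let $r=\max\{Y+1,\frac2{1-\theta}\}$ and $R=r/\theta$. Only the values of $f$ on $[-R,R]$ will matter, so we may assume that $f$ is smooth. Take $\hbar,\gamma,\Lambda_0,k$ from Proposition~\ref{P-profile}. For large $L$, and then large $j$, we set
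\begin{gather*}
K=\{(x,y,z):|y|\le r,\ |z|\le r,\ -L-k(-y,-z)\le x\le L+k(y,z)\},\qquad G=\theta^{-1}\operatorname{int}K,\\
V_j=c|x|+y^2+j(|y|-Y)_++j^2z^2,\qquad E_0=\hbar j+cL+\Lambda_0 .
\end{gather*}
Here $\hbar j$ is the first eigenvalue of $-\hbar^2\partial_z^2+j^2z^2$ on $\R$. The set $K$ is convex and centrally symmetric, and $e_3\in(1-\theta)G$.

For $h\in(1-\theta)\overline G$ we have $|h_2|,|h_3|\le R$. In the plane $\{z=0\}$, the obstacle $K+h$ does not meet the two half-strips
\[
\{|y|<Y,\ x>L+h_1+k(y-h_2,-h_3)\},\qquad\{|y|<Y,\ -x>L-h_1+k(-y+h_2,h_3)\}.
\]
If they do not cross $\{x=0\}$, their first eigenvalues for the potential $c|x|+y^2$ are
\begin{equation}\label{two}
cL+ch_1+\Lambda(h_2,-h_3)\qquad\text{and}\qquad cL-ch_1+\Lambda(-h_2,h_3).
\end{equation}

\smallskip\noindent\textbf{Step 1.} We prove \eqref{three-up}. By compactness, there is $\ell$ such that \eqref{prof-up} remains true for all $|b|,|z|\le R$ when each $D_{k(\cdot-b,z)}$ is replaced by its non-empty intersection with $\{x<\ell\}$. We truncate the two half-strips accordingly. Let $h_1^*$ be the value of $h_1$ that makes the truncated versions of the two numbers in \eqref{two} equal. Both $\ell$ and $h_1^*$ are bounded independently of $L$ and $h$. Fix $L$ so large that the truncated half-strips for $(h_1^*,h_2,h_3)$ lie in $G\setminus\{x=0\}$. This is possible since $\theta<1$.

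If $h_1\le h_1^*$, the right one is disjoint from $K+h$; otherwise the left one is. In either case, we find a smooth function $\phi(x,y)$, with compact support in $\{|y|<Y\}$ and $\operatorname{supp}\phi\times\{0\}\subset G\setminus(K+h)$, whose Rayleigh quotient is less than $cL+\Lambda_0+\gamma(f(h_3)+\delta)$. Multiply $\phi$ by $e^{-jz^2/(2\hbar)}$ and by a fixed narrow cut-off function in $z$. For large $j$, this test function gives \eqref{three-up} in a neighborhood of $h$ that does not depend on $j$. A finite covering of $(1-\theta)\overline G$ completes this step.

\smallskip\noindent\textbf{Step 2.} We prove \eqref{three-low}. Suppose that it fails along a sequence $j\to\infty$, at points $t_j\to t$. Let $g_j$ be the normalized first eigenfunctions, and let $\bar g_j(x,y)=\|g_j(x,y,\cdot)\|_2$. Then
\[
\int_{\R^2}\Big(\hbar^2|\nabla\bar g_j|^2+\big(c|x|+y^2+j(|y|-Y)_+\big)\bar g_j^2\Big)\le cL+\Lambda_0+\gamma(f(t_j)-\delta),
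\qquad\int z^2g_j^2\le\frac Cj .
\]
A subsequence of $\bar g_j$ converges weakly in $H^1(\R^2)$ and strongly in $L^2(\R^2)$. The limit vanishes for $|y|>Y$. Since $|t|<r$ and the mass of $g_j^2$ concentrates on $\{z=0\}$, it also vanishes a.e.\ on the section of $K+te_3$ by this plane. Thus the limit is supported in the closures of the two half-strips for $h=te_3$. By \eqref{two},
\[
\min\{\Lambda(0,t),\Lambda(0,-t)\}\le\Lambda_0+\gamma(f(t)-\delta).
\]
This contradicts \eqref{prof-low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}-(i)]
Take $G,K,V,\hbar,\gamma,E_0$ from Proposition~\ref{P-three}, and modify $V$ outside $\overline G$ so that it is bounded and Lipschitz. We use Proposition~\ref{P-thin} with $n=3$ and $m=d-3$; note that $m+sp>2$. Since $V$ is even and convex on $G$, the set $T_\eps(G)$ is convex and centrally symmetric. Let $\rho_\eps=1+\eps^3$, and choose a smooth symmetric body $B=B_\eps$ with
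\[
T_\eps(G)\subset B_\eps\subset\rho_\eps T_\eps(G).
\]
Let $e=(e_3,0)$, and define $\alpha,\beta$ by $\alpha\lambda^s_p-\beta=(\mathcal N_\eps-E_0)/\gamma$. We show that \eqref{main-low} and \eqref{main-up} hold for all small $\eps$.

Suppose that \eqref{main-up} fails at points $h_\eps$ along a sequence $\eps\to0$. We may assume that $h_\eps\to(h,0)$ with $h\in(1-\theta)\overline G$. If $O\subset\subset G\setminus(K+h)$, then $T_\eps(O)\subset A_{h_\eps}$ for small $\eps$. By Proposition~\ref{P-thin}-(i) and exhaustion,
\[
\limsup\mathcal N_\eps(A_{h_\eps})\le E\big(G\setminus(K+h),V\big).
\]
This contradicts \eqref{three-up}.

Suppose that \eqref{main-low} fails at points $t_\eps\to t$. We have $A_{t_\eps e}\subset\rho_\eps\Omega_\eps$, where
\[
\Omega_\eps=T_\eps(G)\setminus\rho_\eps^{-1}\big(\theta\,\overline{T_\eps(G)}+t_\eps e\big).
\]
These sets satisfy the hypothesis of Proposition~\ref{P-thin}-(ii) with $\vartheta=\theta/2$ and the Lipschitz set $O=G\setminus(K+te_3)$. The dilation by $\rho_\eps$ changes the eigenvalue by a factor $1+O(\eps^3)$. Hence $\liminf\mathcal N_\eps(A_{t_\eps e})\ge E(O,V)$, which contradicts \eqref{three-low}.
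\end{proof}

In dimension three, one coordinate must serve both as the thin direction and as the direction of translation. We first let the obstacle cross the outer boundary. Then we trim it, and show that trimming costs less than the translation gains.

\begin{proof}[Proof of Theorem~\ref{main}-(ii)]
For $d\ge4$, apply part (i) with $f(t)=t^2$ and $\delta=\frac14$. Let $d=3$.

\smallskip\noindent\textbf{Step 1.} We construct an obstacle that crosses the boundary. Apply Proposition~\ref{P-profile} with $R=3$, $f(z)=z^2$ and $\delta=\frac14$. For some $\sigma\in(0,1)$, we get $\Lambda(0,\pm1)-c\sigma>\Lambda(0,0)$. We use Proposition~\ref{P-thin} with
\[
n=2,\qquad m=1,\qquad G=(-2L,2L)\times(-Y,Y),\qquad V=c|x|+y^2\ \text{ on }G .
\]
The set $\Omega=T_\eps(G)\subset\R^3$ is convex and centrally symmetric. For $|b|\le2$ and $|t|\le1$, let
\[
D(b,t)=\{(x,y,z)\in\Omega: x>L+b+k(y,z+t)\},\qquad\ell(b,t)=\lambda(D(b,t)).
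\]
By Proposition~\ref{P-thin}, $\mathcal N_\eps(D(b,t))-cL\to cb+\Lambda(0,t)$ if we let first $\eps\to0$ and then $L\to\infty$. We fix $L$ large and $\eps$ small such that
\begin{equation}\label{dip}
\ell(-\sigma,\pm1)>\ell(0,0).
\end{equation}
From now on, constants may depend on $L$ and $\eps$.

The domains $D(b,t)$ are uniformly Lipschitz, and $\ell$ is continuous. For a small constant $c_2>0$ and small $r>0$, the map
\[
(x,y,z)\mapsto\big(x-\tfrac r2,\,y,\,(1+c_2r)z\big)
\]
sends $D(b+r,t)$ into $D(b,t)$. Indeed, $H_\eps$ decreases linearly in $x>0$, and $k$ is Lipschitz on compact sets. We transplant the first eigenfunction $u$ of $D(b+r,t)$ by this map. As $\Omega\subset\{|z|<1\}$, we have $\int u_z^2\ge\int u^2$, and so
\begin{equation}\label{strict}
\ell(b+r,t)\ge\ell(b,t)+C^{-1}r .
\end{equation}

By \eqref{dip}, the function $t\mapsto\ell(-\sigma t^2,t)$ attains its minimum over $[-1,1]$ at an interior point $t_0$. Let $D_t=D(-\sigma(t_0+t)^2+\sigma t^2,\,t_0+t)$. By \eqref{strict},
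\begin{equation}\label{gain}
\lambda(D_t)\ge\lambda(D_0)+C^{-1}t^2\quad\text{for small }|t|.
\end{equation}
Put $\tilde k(y,z)=L-\sigma t_0^2+k(y,z+t_0)$, $e=(-2\sigma t_0,0,-1)$, and
\[
K^*=\{(x,y,z):|y|\le Y+1,\ |z|\le1,\ -\tilde k(-y,-z)\le x\le\tilde k(y,z)\}.
\]
Then $K^*$ is convex and centrally symmetric, and $\Omega\setminus(K^*+te)=D_t\cup(-D_{-t})$ for small $|t|$.

\smallskip\noindent\textbf{Step 2.} We trim the obstacle. Fix $M'>0$ with $e\in\frac{M'}2\Omega$. For small $t>0$, let $K_t=K^*\cap(1-M't)\overline\Omega$. Both $K_t$ and $K_t+te$ are compact subsets of $\Omega$. Moreover,
\begin{equation}\label{trim}
\lambda(\Omega\setminus K_t)\le\lambda(D_0),\qquad (K^*+te)\cap(1-2M't)\Omega\subset K_t+te\subset K^*+te .
\end{equation}
Let $\lambda'=\lambda(\Omega\setminus(K_t+te))$. We claim that, for some $a>0$ independent of $t$,
\begin{equation}\label{loss}
\lambda'\ge\min\{\lambda(D_t),\lambda(D_{-t})\}-Ct^{2+a}.
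\end{equation}

Let $v$ and $u$ be the positive $L^2$-normalized first eigenfunctions of $\Omega\setminus(K_t+te)$ and $D_t$, extended by zero. They are continuous and bounded uniformly in $t$. The distribution $\varsigma=\Delta u+\lambda(D_t)u$ is a non-negative measure on $\partial D_t$, and
\begin{equation}\label{green}
(\lambda(D_t)-\lambda')\int uv=\int v\dd\varsigma .
\end{equation}
By \eqref{trim}, $v$ vanishes on $\partial D_t$ outside $\Sigma=(\partial D_t\cap\Omega)\setminus(1-2M't)\Omega$. Since $\Omega$ is convex, comparison with the torsion function of a supporting slab gives $v\le C\operatorname{dist}(\cdot,\partial\Omega)$. Thus $v\le Ct$ on $\Sigma$.

We now estimate $\varsigma(\Sigma)$. The face $\partial D_t\cap\Omega$ is a smooth graph over the $(y,z)$-plane, with slope bounded independently of $\eps$. The faces of $\partial\Omega$ that it meets have unit normals with first component $O(\eps^3)$. As $\eps$ is small, the intersections are uniformly transversal. Hence $\Sigma$ is covered by at most $C/t$ balls of radius $Ct$, centered on the edge where this face meets $\partial\Omega$.

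At a point $X_0$ of the edge, the tangent plane of the face and a supporting plane of $\Omega$ bound a wedge whose opening is bounded away from $0$ and $\pi$. So there is a spherical domain, fixed up to rotation, that has first Dirichlet eigenvalue greater than $2$ and compactly contains the section of this wedge by the unit sphere. Let $\Theta>0$ be its first eigenfunction, and choose $a\in(0,1)$ such that the eigenvalue exceeds $(1+a)(2+a)$. For a fixed small $r_0$, the function
\[
\Psi(X)=|X-X_0|^{1+a}\,\Theta\Big(\frac{X-X_0}{|X-X_0|}\Big)
\]
satisfies $-\Delta\Psi\ge C^{-1}$ and $\Psi\ge C^{-1}|X-X_0|^{1+a}$ in $D_t\cap B_{r_0}(X_0)$. The maximum principle gives $u\le C|X-X_0|^{1+a}$ there. Testing $\varsigma$ with a cut-off function, we get, for small $r$,
\[
\varsigma(B_r(X_0))\le Cr^{-2}\int_{B_{2r}(X_0)}u\le Cr^{2+a}.
\]
Therefore $\varsigma(\Sigma)\le Ct^{1+a}$, and the right-hand side of \eqref{green} is at most $Ct^{2+a}$. The same estimate holds with $-D_{-t}$ in place of $D_t$.

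Finally, $v$ is normalized and uniformly bounded, and the measure of $\{v>0\}\setminus(D_0\cup(-D_0))$ tends to $0$ with $t$. So there is a fixed compact set $N\subset D_0$ with $\int_{N\cup(-N)}v\ge C^{-1}$. By the Harnack inequality, the eigenfunctions of $D_t$ and $-D_{-t}$ are at least $C^{-1}$ on $N$ and $-N$, respectively. Hence $\int uv\ge C^{-1}$ for one of them, and \eqref{loss} follows.

\smallskip\noindent\textbf{Step 3.} From \eqref{gain}, \eqref{trim} and \eqref{loss}, we obtain
\[
\lambda\big(\Omega\setminus(K_t+te)\big)>\lambda(\Omega\setminus K_t)\quad\text{for small }t>0.
\]
Fix such a $t$. Both sides are continuous under Hausdorff convergence of the convex bodies $\Omega$ and $K_t$. We may therefore replace them by smooth symmetric bodies.

The eigenvalue is upper semicontinuous in $h$, because the test functions have compact support. So it attains its maximum over the translates contained in $\Omega$. No maximizer is $0$, and the maximizers come in pairs $\pm h$.
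\end{proof}

\subsection*{Some consequences and the remaining cases}
In (a) and (b), let $d,s,p,\theta$ be as in Theorem~\ref{main}-(i).

\smallskip\noindent\textbf{(a) Many locally optimal positions.} Let $N\in\mathbb N$, $f(t)=\sin^2(N\pi t)$ and $\delta=\frac14$. Consider the $2N$ slabs $\{j\le Nh\cdot e\le j+1\}$, $-N\le j<N$, intersected with $(1-\theta)\overline B$. In each slab, the upper semicontinuous function $\alpha\lambda^s_p(A_h)-\beta$ exceeds $\frac34$ somewhere, and it is less than $\frac14$ on the two bounding hyperplanes. Hence $h\mapsto\lambda^s_p(A_h)$ has at least $2N$ local maximum points on $(1-\theta)\overline B$. Each of them gives a larger eigenvalue than the concentric position.

\smallskip\noindent\textbf{(b) The first $q$-eigenvalue.} Let $\lambda^s_{p,q}$ be defined with the constraint $\|u\|_q=1$, as in~\cite{AB}. By H\"older's inequality, $\log\lambda^s_{p,q}(A_h)$ is concave in $1/q$. It is bounded near $q=p$ uniformly in $h$, since $A_h$ lies in $B$ and contains a ball of fixed radius. So it is continuous at $q=p$, uniformly in $h$. Thus, for the same body $B$, \eqref{main-low} and \eqref{main-up} hold for $\lambda^s_{p,q}$ with $2\delta$ in place of $\delta$, whenever $q$ is close enough to $p$.

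\smallskip\noindent\textbf{(c) Cases not covered.} Our construction does not apply to $d=2$, to homothetic pairs in $d=3$, or to $1<p<2$. It also uses the shape of the obstacle in an essential way. It therefore does not decide whether the optimal position of a Euclidean ball in a convex domain is unique.

\end{document}
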